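\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Speed, contrast and stability of nonlinear resonant tunnelling through double barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyse the stationary states and the small-signal dynamics of a biased double barrier made of two nonlinear $\delta$-function potentials. An exact identity shows that no amount of nonlinearity pushes the resonances below the transmission of the bare voltage step. For opaque barriers we obtain the cut-off frequency of each peak in closed form and determine its linear stability. The lowest peak is stable, while nonlinearity destabilizes the $n$-th peak whenever $n$ is the hypotenuse of an integer right triangle. Our main result is that attractive nonlinearity raises the cut-off frequency by an arbitrarily large factor and leaves the peak-to-valley ratio $R$ asymptotically unchanged. The cut-off of the linear structure falls as $R^{-1/2}$; that of the nonlinear one can be made to fall as $R^{-1/3-\epsilon}$ for any small $\epsilon>0$.
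\end{abstract}

\maketitle

\section{Introduction}

Double-barrier devices based on resonant tunnelling (RT) respond at frequencies in the THz range \cite{Sollner}. Their two figures of merit, the peak-to-valley ratio and the maximum operation frequency, compete with each other: stronger barriers deepen the valleys but also hold the electron longer in the well. Diez, Dom\'{\i}nguez-Adame and S\'anchez \cite{Diez} asked how self-interaction in the barriers alters this balance. From transmission curves for two nonlinear $\delta$-functions under bias, they concluded that nonlinearity gains speed at the expense of the peak-to-valley ratio. They later treated thick barriers numerically \cite{Diez2}. Without bias, the double $\delta$-function was found to be bistable \cite{Moya}, and its scattering problem has been reduced to one real equation \cite{Mostafazadeh} and extended to any number of centres \cite{Erman}. When the nonlinearity fills the well, the peaks are known to bend over \cite{Paul,Rapedius}. The width of a bent peak is not an inverse response time, so the question of speed requires a dynamical treatment. For point nonlinearities, the stability of scattering states has been studied for a single centre, where Malomed and Azbel found an oscillatory instability \cite{Malomed}. We know of no corresponding results for the double barrier.

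In this Letter we derive the peak heights, the valley depths, the response time and the stability of the model of Ref.~\cite{Diez}, and show that speed can be gained with no loss of contrast. In units $\hbar=2m=1$ the model reads
\begin{equation}
i\Psi_t=-\Psi_{xx}+[\delta(x)+\delta(x-a)]\,(\beta+\alpha|\Psi|^2)\Psi+U(x)\Psi ,
\label{Sch}
\end{equation}
where $\beta>0$, $\alpha$ is real, and $U=0$, $-V/2$, $-V$ for $x<0$, $0<x<a$, $x>a$, with $V>0$ the applied voltage. A wave of energy $E>0$ arrives from the left. Its amplitude is set to one, the intensity being absorbed in $\alpha$.

We begin with the stationary states $\Psi=e^{-iEt}\psi(x)$, working from the transmitted side backwards as is customary \cite{Delyon,Mostafazadeh}. Let $k_0^2=E$, $k_1^2=E+V/2$, $k_2^2=E+V$ and $K=k_0+k_2$. Then $\psi=e^{ik_0x}+re^{-ik_0x}$ for $x<0$ and $\psi=ve^{ik_2(x-a)}$ for $x>a$. Put $u=\psi(0)$ and, leaving aside the isolated voltages at which $\sin k_1a=0$,
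\[
c=k_1\cot k_1a,\qquad \kappa=k_1/\sin k_1a,\qquad \kappa^2=c^2+k_1^2 .
\]
Inside the well $\psi'(0^+)=\kappa v-cu$ and $\psi'(a^-)=cv-\kappa u$. We also define
\[
y=|v|^2,\quad \rho=1+d=|u|^2/y,\quad p=\beta+c+\alpha y,\quad q=\beta+c+\alpha\rho y,\quad h=p+\alpha\rho y .
\]
The jumps of $\psi'$ at $x=a$ and $x=0$ give, respectively,
\begin{align}
\kappa u&=(p-ik_2)v, & \rho&=(p^2+k_2^2)/\kappa^2, \label{right}\\
2ik_0&=(\ell+iK')u, & \ell&=p/\rho-q=-dh/\rho,\qquad K'=k_0+k_2/\rho . \label{left}
\end{align}
The stationary states therefore correspond to the positive roots $y$ of $yQ=4k_0^2$, where $Q=\rho(\ell^2+K'^2)$. The transmission probability is the ratio of currents, $T=(k_2/k_0)y=4k_0k_2/Q$. (The prefactor $k_2/k_0$ appears inverted in Ref.~\cite{Diez}.) Expanding $Q$ with $k_2^2-k_0^2=V$, we obtain two equivalent forms,
\begin{align}
Q&=K^2+\frac{d}{\rho}\left[d\,(k_0^2+h^2)-V\right], \label{Q1}\\
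\kappa^2Q&=(pq-\kappa^2)^2+k_0^2p^2+k_2^2q^2+k_0^2k_2^2+2k_0k_2\kappa^2 . \label{Q2}
\end{align}

Equation (\ref{Q1}) controls the peaks. A state with $d=0$ has exactly the transmission of the bare step,
\[
T_0(V)=4k_0k_2/K^2 .
\]
By (\ref{right}), such a state exists when
\begin{equation}
(\beta+g)^2+2(\beta+g)\,c+V/2=0,\qquad g=4\alpha k_0^2/K^2 .
\label{res}
\end{equation}
Consider a band $(n-1)\pi<k_1a<n\pi$ contained in $V>0$. The left side of (\ref{res}) is positive at the centre of the band, where $c=0$. If $\beta+g>0$ at the upper edge, it tends to $-\infty$ there. Otherwise $\alpha<0$, so $\beta+g$ increases with $V$ and is negative at the lower edge, where the left side again tends to $-\infty$. Hence \emph{for every $\alpha$ and $\beta$, each band contains a state with $T=T_0(V)$.}

For $\alpha\ge0$ the peaks cannot be much higher than this. If $T>T_0$, then $d>0$ and $\alpha y\ge g$. Equation (\ref{right}) then gives $c>-(\beta+\alpha y)/2-V/[4(\beta+\alpha y)]$, whence $h>\mu\equiv(\beta+3g)/2-V/[4(\beta+g)]$. Minimizing (\ref{Q1}) over $d$, we find that every state obeys
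\begin{equation}
T_0/T\ \ge\ 1-(k_2-k_0)^2/4\mu^2\qquad(\alpha\ge0,\ \mu>0).
\end{equation}

Equation (\ref{Q2}) controls the valleys. We measure the valley transmission $T_v$ at the antiresonance $k_1a=(n+\frac12)\pi$ that follows the $n$-th peak, where $c=0$ and $\kappa^2=k_1^2$, and we write $R=T_{\rm peak}/T_v$. Suppose $\alpha>0$ and $\beta\ge k_1$. Then $p$ and $q$ increase with $\alpha y$ and $pq\ge\kappa^2$, so $Q$ increases too. The equation $\alpha yQ=4k_0^2\alpha$ thus has a single root, and $T_v$ decreases strictly with $\alpha$. For large $\alpha$ we have $Q\simeq(\alpha y)^8/k_1^6$, where $\simeq$ means that the ratio tends to one. Consequently
\begin{equation}
T_v\simeq(k_2/k_0)\,(4k_0^2k_1^6)^{1/9}\,\alpha^{-8/9}\qquad(\alpha\to\infty).
\label{valley1}
\end{equation}
Since $T_0\le T_{\rm peak}\le1$, \emph{strong repulsion makes $R$ grow as $\alpha^{8/9}$}, against the trend reported in Ref.~\cite{Diez}. Suppose instead that $\beta\to\infty$ with $\alpha=O(\beta)$ of either sign. For $0\le y\le8k_0^2k_1^2/\beta^4$ we have $p\simeq q\simeq\beta$ and $Q\simeq\beta^4/k_1^2$. This interval therefore contains a root, which we take as the valley state, and
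\begin{equation}
T_v\simeq4k_0k_2k_1^2/\beta^4
\label{valley2}
\end{equation}
whatever the value of $\alpha$.

To study the dynamics we must locate the top of the peak precisely. Fix $E$, $a$ and $n$ with $\varepsilon_n\equiv(n\pi/a)^2>E$. Let $K_n$ be the value of $K$ at $V_n=2(\varepsilon_n-E)$, and set
\begin{equation}
y_n=4k_0^2/K_n^2,\qquad B=\beta+\alpha y_n,\qquad D=\beta+3\alpha y_n .
\end{equation}
At resonance, $B$ is the barrier strength felt by a change in the phase of $\psi$, and $D$ is that felt by a change in its modulus. By the \emph{opaque limit} we mean any variation of $\alpha$ and $\beta$ such that
\begin{equation}
D>0,\qquad B/D^3\to0 .
\label{opaque}
\end{equation}
Since $D<3B$, both $B$ and $D$ diverge, and $\alpha=O(B)$. This limit covers large $\beta$ at any fixed $\alpha y_n/\beta>-1/3$, large $\alpha$ at fixed $\beta$, and nearly critical attraction with $\beta^{1/3}\ll D\ll\beta$.

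We parametrize the states by $d=w/D^2$, with $0\le w\le4V_n$. In the $n$-th band we use $c$ in place of $V$. For large negative $c$,
\[
k_1^2-\varepsilon_n=2\varepsilon_n/(ac)+O(c^{-2}),\qquad \partial V/\partial c=O(c^{-2}).
\]
With $Q$ taken from (\ref{Q1}), the stationary equations become the fixed-point problem
\begin{equation}
y=\frac{4k_0^2}{Q},\qquad
c=-\frac{\beta+\alpha y}{2}-\frac{V/2-d\,(c^2+k_1^2)}{2(\beta+\alpha y)} .
\label{fixed}
\end{equation}
Let $\eta=B^{-1}+D^{-2}$, and consider the box $|y-y_n|\le M_1\eta$, $|c/B+\frac12|\le M_2\eta$. In it $h=D/2+O(B\eta)\simeq D/2$, by (\ref{opaque}). Hence $Q=K_n^2+O(\eta)$, with a constant that is eventually independent of $M_1$ and $M_2$. If first $M_1$ and then $M_2$ are chosen large, (\ref{fixed}) maps the box into its interior. In the variables $(y,c/B)$ all derivatives of the map are $o(1)$, except that of the second component with respect to $y$, which is $O(1)$. The map is therefore a contraction in a norm that gives enough weight to $y$, and its fixed points form a continuous arc of states.

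Along this arc the map changes by $O(D^{-2})$, and so does $c/B$. Thus $V$ changes by only $O(B^{-1}D^{-2})$, and (\ref{Q1}) gives, uniformly in $w$,
\[
\frac{T(w)}{T(0)}=1+\frac{wV_n-w^2/4+o(1)}{K_n^2D^2}.
\]
The maximum is interior, with $w\to2V_n$. We call a maximizing state the $n$-th peak. Label the barriers at $x=0$ and $x=a$ by $j=0$ and $j=2$, like the adjoining contacts, and put $B_j=\beta+\alpha|\psi_j|^2$ and $D_j=\beta+3\alpha|\psi_j|^2$. At the peak $T\to T_0(V_n)$, and
\begin{equation}
d\simeq\frac{2V}{D^2},\quad \ell\simeq-\frac{V}{D},\quad h\simeq\frac D2,\quad
p\simeq-c\simeq|\kappa|\simeq\frac B2,\quad B_j\simeq B,\quad D_j\simeq D .
\label{peak}
\end{equation}

We now perturb this state, writing $\Psi=e^{-iEt}(\psi+\phi e^{-i\omega t}+\chi^*e^{i\omega^*t})$. Away from the barriers, $\phi$ and $\chi$ solve the linear equation at energies $E+\omega$ and $E-\omega$. Outgoing waves in contact $j$ are $\phi\propto e^{ik_j^+|x|}$ and $\chi\propto e^{-ik_j^-|x|}$, with $k_j^\pm=(k_j^2\pm\omega)^{1/2}$. We take principal roots for $\im\omega>0$, so that these waves decay, and continue them to other $\omega$. If nothing comes in, the derivatives $\partial$ directed into the well satisfy
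\begin{equation}
\partial\phi_j=(b_j-ik_j^+)\phi_j+\alpha\psi_j^2\chi_j,\qquad
\partial\chi_j=(b_j+ik_j^-)\chi_j+\alpha\psi_j^{*2}\phi_j ,
\label{bc}
\end{equation}
where $b_j=(B_j+D_j)/2$. A nonzero solution is a \emph{mode}. We call the state stable if it has no mode with $\im\omega\ge0$, and unstable if it has one with $\im\omega>0$.

It is convenient to use the relative modulations of amplitude and phase, $X=(X_1,X_2)$, defined by $\phi/\psi=X_1+iX_2$ and $\chi/\psi^*=X_1-iX_2$. Multiplication of the field by $i$ becomes the matrix $\sJ$ below. With $s=-i\omega$, the two energies in the well combine into $z=k_1^2+s\sJ$, and the right side of (\ref{bc}) becomes $\sN_jX$:
\[
\sJ=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\sN_j=\begin{pmatrix}D_j&0\\0&B_j\end{pmatrix}-\sJ\,(k_j^2+s\sJ)^{1/2}.
\]
Let $C(z)=\cos a\sqrt z$ and $S(z)=z^{-1/2}\sin a\sqrt z$. A solution in the well with value $f$ and inward derivative $\partial f$ at $x=a$ has value $Cf+S\,\partial f$ and inward derivative $zSf-C\,\partial f$ at $x=0$. Passing from quantities relative to $v$ to quantities relative to $u$ introduces the factor $\sW=(p+k_2\sJ)/(\rho\kappa)$. The mismatch in (\ref{bc}) at $x=0$ must be supplied by a modulation $X^{\rm in}$ of the incident wave. Using (\ref{left}), we find that the modulation $X$ at $x=a$ obeys exactly $X^{\rm in}=\sM X$, where
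\begin{equation}
\begin{split}
\sM&=-(1+s\sJ/k_0^2)^{-1/2}\,(\ell+K'\sJ)^{-1}\,\sP,\\
\sP&=\sN_0\sW(C+S\sN_2)+\sW(C\sN_2-zS).
\end{split}
\label{M}
\end{equation}
The modes correspond to the zeros of $\det\sP$.

We evaluate $\sM$ for $s=O(\gamma)$, where
\begin{equation}
\gamma=\frac{2\varepsilon_nK_n}{aBD}
=\frac{2\varepsilon_nK_n}{a\,(\beta+\alpha y_n)(\beta+3\alpha y_n)} .
\label{gamma}
\end{equation}
At $s=0$, $\sM$ is the derivative of the stationary relation between output and input at fixed $V$. Phase invariance makes its second column $(0,1)$. Its first column consists of $1+y\partial_y\ln Q$ and $2y\partial_y\arg[(\ell+iK')(p-ik_2)]$. Now $y\partial_yd=2\alpha yp/\kappa^2=O(1)$ and $y\partial_yh=O(B)$. From (\ref{Q1}) and (\ref{peak}),
\[
y\partial_yQ=(2dh^2-V)\,O(1)+O(d^2hB)+O(D^{-2})=o(1).
\]
Likewise $y\partial_y\ell=O(D)$, and the remaining contributions to the phase are $O(1)$. Thus $\sM_{11}(0)=1+o(1)$ and $\sM_{21}(0)=O(D)$.

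Next we expand in $s$. At $z=k_1^2$ we have $C=c/\kappa$ and $S'=(aC-S)/(2k_1^2)$, while $S=1/\kappa$ and $C'=-aS/2$ are $O(1/B)$. Since $\sN_j=O(B)$ and $\sN_j(s)-\sN_j(0)=O(s)$,
\[
\sP(s)=\sP(0)+sS'\,\sN_0(0)\,\sW\sJ\,\sN_2(0)+O(|s|+|s|^2B^2),
\]
and the remainder is $o(1/D)$. We have $S'p/(\rho\kappa)\to-a/(2\varepsilon_n)$. After multiplication by $-(\ell+K'\sJ)^{-1}$, the linear term is therefore the scalar $[1+o(1)]\,s/(\gamma BD)$ times
\begin{equation}
\left(1+\frac{\ell}{K'}\sJ\right)
\begin{pmatrix}B_0&k_0\\-k_0&D_0\end{pmatrix}
\left(1+\frac{k_2}{p}\sJ\right)
\begin{pmatrix}D_2&k_2\\-k_2&B_2\end{pmatrix}.
\label{prod}
\end{equation}
By (\ref{peak}), the last three factors multiply to
\[
\begin{pmatrix}BD\,[1+o(1)]&-(k_2-k_0)B+o(B)\\O(D)&BD\,[1+o(1)]\end{pmatrix}.
\]
At the peak $\ell/K'\simeq-(k_2-k_0)/D$, so the first factor of (\ref{prod}) cancels the upper right entry down to $o(B)$. It leaves the diagonal unchanged to leading order and makes the lower left entry $O(B)$. The remaining prefactor in (\ref{M}) changes each column by a relative amount $O(s)$. Altogether, uniformly for bounded $s/\gamma$,
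\begin{equation}
\sM=\begin{pmatrix}1+s/\gamma+o(1)&o(1/D)\\O(D)&1+s/\gamma+o(1)\end{pmatrix},
\qquad \det\sM=(1+s/\gamma)^2+o(1).
\label{Mlim}
\end{equation}
Inverting this matrix for real $\omega$ and a purely amplitude-modulated input, we obtain
\begin{equation}
\frac{X_1}{X_1^{\rm in}}=\frac{1}{1-i\omega/\gamma}+o(1).
\label{response}
\end{equation}
Thus \emph{at the peak the structure transmits an amplitude modulation as a single-pole filter of unit gain, with cut-off frequency $\gamma$.} For $\alpha=0$, $\gamma$ is the usual half-width of the level. By Hurwitz's theorem, (\ref{Mlim}) also gives two zeros of $\det\sP$, counted with multiplicity, at $\omega\simeq-i\gamma$.

The response (\ref{response}) is meaningful only if no other mode grows. Passing to a subsequence if necessary, let $D/B\to\nu\in[0,3]$, and define at $V=V_n$
\[
\theta=\frac{|1-\nu|}{1+\nu},\qquad K^\pm(\omega)=\re\,(k_0^\pm+k_2^\pm),\qquad
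\Theta_n=\frac{K^-(\varepsilon_n-\varepsilon_1)}{K^+(\varepsilon_n-\varepsilon_1)} .
\]
Call $n$ a hypotenuse if $n^2$ is a sum of two positive squares ($n=5,10,13,15,\dots$). We shall prove that, sufficiently far into the opaque limit:
\begin{itemize}
\item[(i)] \emph{The peak $n=1$ is stable.}
\item[(ii)] \emph{A peak $n\ge2$ is stable if $n$ is not a hypotenuse and $\theta^2<\Theta_n$.}
\item[(iii)] \emph{A peak is unstable if $\theta^2>\Theta_n$, and also if $n$ is a hypotenuse and $\theta\ne0$. Here $E$ is assumed to differ from the thresholds $\varepsilon_n-\varepsilon_l$.}
\end{itemize}

The symmetry $(\phi,\chi,\omega)\to(\chi^*,\phi^*,-\omega^*)$ lets us assume $\re\omega\ge0$. Let $\|\cdot\|$ be the $L^2$ norm over the well, and set
\begin{align*}
I_+&=\|\phi'\|^2-(k_1^2+\omega)\|\phi\|^2-i\textstyle\sum_jk_j^+|\phi_j|^2,\\
I_-&=\|\chi'\|^2-(k_1^2-\omega)\|\chi\|^2+i\textstyle\sum_jk_j^-|\chi_j|^2 .
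\end{align*}
Integration by parts and (\ref{bc}) give, with $G=\alpha\sum_j\psi_j^2\phi_j^*\chi_j$,
\begin{equation}
I_++\sum_jb_j|\phi_j|^2+G=0,\qquad I_-+\sum_jb_j|\chi_j|^2+G^*=0 .
\label{green}
\end{equation}
The imaginary part of their sum is the balance law
\begin{equation}
\im\omega\,\bigl(\|\chi\|^2-\|\phi\|^2\bigr)
=\sum_j\bigl(\re k_j^+\,|\phi_j|^2-\re k_j^-\,|\chi_j|^2\bigr).
\label{flux}
\end{equation}

We first exclude modes with $\im\omega\ge0$ and large $|\omega|$, uniformly in $B$ and $D$. If $f''=\zeta^2f$ with $\re\zeta$ large, solving for $f$ in terms of its end values gives
\[
\|f'\|^2+\zeta^2\|f\|^2=\left[\zeta+O(|\zeta|e^{-a\re\zeta})\right]\textstyle\sum_j|f_j|^2 .
\]
Hence $I_-=[2\sqrt\omega+o(1)]\sum_j|\chi_j|^2$ as $|\omega|\to\infty$, and $\re I_-\ge0$. If $\arg\omega\ge\pi/4$, we have likewise $I_+=[-2i\sqrt\omega+o(1)]\sum_j|\phi_j|^2$ and $\re I_+\ge0$. Since $b_j>|\alpha\psi_j^2|$, the real part of the sum of (\ref{green}) then forces $\phi_j=\chi_j=0$.

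If $\arg\omega\le\pi/4$, the real part of the second equation in (\ref{green}) and the Schwarz inequality give $\sum_jb_j|\chi_j|^2\le\sum_jb_j|\phi_j|^2$. On the other hand, $\im(I_++I_-)=0$ implies
\[
[\re\sqrt\omega+o(1)]\textstyle\sum_j|\phi_j|^2\le[2\im\sqrt\omega+o(1)]\sum_j|\chi_j|^2 .
\]
Because $b_0/b_2\to1$ and $2\tan(\pi/8)<1$, again $\phi_j=\chi_j=0$. In both cases (\ref{bc}) makes the solution vanish identically.

For bounded $\omega$ we have $\sN_j^{-1}=O(1/D)$ and $\det\sW=1/\rho\to1$, so that
\begin{equation}
\det(\sN_0^{-1}\sP\,\sN_2^{-1})=\det[\sW S+O(1/D)]\to S(\varepsilon_n+\omega)\,S(\varepsilon_n-\omega)
\label{det}
\end{equation}
uniformly. The limit has a double zero at $\omega=0$. A small fixed disc around the origin therefore contains only the two damped zeros already found.

Consider then a sequence of modes with $\omega\to\omega_0\ne0$, normalized by $\|\phi\|^2+\|\chi\|^2=1$. They solve equations with bounded constant coefficients, so a subsequence converges in $C^1[0,a]$. By (\ref{bc}) the boundary values are $O(1/D)$. The limit of $\phi$ thus vanishes unless $\varepsilon_n+\omega_0=\varepsilon_m$ for some $m>n$, in which case it is a multiple of $\sin(m\pi x/a)$. The same holds for $\chi$, with $\varepsilon_n-\omega_0=\varepsilon_l$ and $l<n$. Both conditions hold together only if $m^2+l^2=2n^2$. Then $m$ and $l$ have the same parity, and
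\[
\left(\frac{m+l}{2}\right)^2+\left(\frac{m-l}{2}\right)^2=n^2 .
\]
Such a pair exists precisely when $n$ is a hypotenuse.

Suppose that only one of $\phi$ and $\chi$ survives in the limit. Its derivative has the same nonzero modulus at the two barriers. The inverse of the matrix in (\ref{bc}), multiplied by $D$, has diagonal entries tending to $(1+\nu)/2$ and off-diagonal entries whose modulus tends to $|1-\nu|/2$. At each barrier, the modulus of the other component is therefore asymptotically $\theta$ times that of the surviving one. Equation (\ref{flux}) gives
\begin{equation}
D^2\im\omega\to M\times
\begin{cases}
\theta^2K^-(\omega_0)-K^+(\omega_0)&\text{if $\phi$ survives},\\
\theta^2K^+(\omega_0)-K^-(\omega_0)&\text{if $\chi$ survives},
\end{cases}
\label{sign}
\end{equation}
with $M>0$. The first expression is negative, since $\theta\le1$ and $K^-<K^+$. The second case cannot occur for $n=1$. For $n\ge2$ the second expression is negative if $\theta^2<\Theta_n$, because $K^-/K^+$ decreases with $\omega_0$ and $\omega_0\le\varepsilon_n-\varepsilon_1$. This proves (i) and (ii).

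The same argument shows that the valley state (\ref{valley2}) is stable. There $B_j\simeq D_j\simeq\beta$, so $\theta=0$, and $\varepsilon_n$ is replaced by $(n+\frac12)^2\pi^2/a^2$. Neither $\omega_0=0$ nor a pair $(m,l)$ is possible, and $K^->0$ because $k_2^2-\omega_0=V/2+\varepsilon_l$.

To prove (iii), note that away from the thresholds the determinant (\ref{det}) is analytic near $\omega_0=\varepsilon_n-\varepsilon_l$. By Hurwitz's theorem there are modes with $\omega\to\omega_0$. If $n$ is not a hypotenuse and $\theta^2>\Theta_n$, the choice $l=1$ in (\ref{sign}) gives $\im\omega>0$. If $n$ is a hypotenuse and $\nu=0$, the choice $l=n-1$ does so, since $\theta=1$ and $2n^2-l^2=(n+1)^2-2$ is never a square.

There remains the case of a hypotenuse with $\nu\ne0,1$. Take a pair $m>l$ as above and put $\omega=\omega_0+4\xi/(aB)$. Recall that $k_1^2-\varepsilon_n\simeq-4\varepsilon_n/(aB)$. We have $\sN_j/B\to\hat\sN=\operatorname{diag}(\nu,1)$, $\sW\to\pm1$, $C\to(-1)^m$ and $BS\to2(-1)^m\mathsf{L}$, where $\mathsf{L}$ multiplies $\phi$ by $(\xi-\varepsilon_n)/\varepsilon_m$ and $\chi$ by $-(\xi+\varepsilon_n)/\varepsilon_l$. Hence
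\[
\sP/B\to\pm2\,\hat\sN\,(1+\mathsf{L}\hat\sN).
\]
The determinant of the limit is a polynomial of degree two in $\xi$. At $\xi=-\omega_0$ we have $\mathsf{L}=-1$, and the kernel is spanned by the pure phase modulation $X=(0,1)$. Hurwitz's theorem provides modes that converge to it. For them the four boundary values $\phi_j$, $\chi_j$ have asymptotically equal moduli, and so do the two inward derivatives at $x=a$. It follows that $\|\phi\|^2/\|\chi\|^2\to\varepsilon_l/\varepsilon_m<1$, while the right side of (\ref{flux}) is positive because $K^+>K^-$. Thus $\im\omega>0$, which completes the proof. Physically, two electrons in level $n$ scatter, one into level $l$ and the other into level $m$ or the continuum, and the escape of the second feeds the growth of the first. This is a dissipation-induced instability of the general type reviewed in Ref.~\cite{Krechetnikov}.

We can now compare speed and contrast at given $E<\varepsilon_1$ and $a$, using the lowest peak. For $\alpha=O(\beta)$ in the opaque limit, the peak height tends to $T_0(V_1)$ and the valley is given by (\ref{valley2}). So $R$ is asymptotically proportional to $\beta^4$, with a coefficient independent of $\alpha$, and both states are stable. The linear structure has $\gamma_{\rm lin}\propto\beta^{-2}\propto R^{-1/2}$, whereas
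\begin{equation}
\frac{\gamma}{\gamma_{\rm lin}}=\frac{1}{(1+\alpha y_1/\beta)(1+3\alpha y_1/\beta)},\qquad
\frac{R}{R_{\rm lin}}\to1 .
\label{main}
\end{equation}
Repulsion slows the device down. Attraction speeds it up, by a factor $16/3$ at $\alpha y_1=-\beta/4$ and without bound as $\alpha y_1\to-\beta/3$. Condition (\ref{opaque}) allows the choice $D=\beta^\sigma$ for any $\frac13<\sigma<1$. Then $B\simeq2\beta/3$ and
\begin{equation}
\gamma\simeq\frac{3\varepsilon_1K_1}{a\,\beta^{1+\sigma}}\propto R^{-(1+\sigma)/4}.
\end{equation}
We conclude that \emph{attractive barriers improve the law relating cut-off frequency and peak-to-valley ratio from $R^{-1/2}$ to $R^{-1/3-\epsilon}$, with a stable peak and a stable valley.} Optical resonators have been driven beyond their linewidth by modulating the coupler externally \cite{Sacher}. Here the structure is passive, and the wave modulates the barriers itself.

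These statements concern small signals and linear stability. The gain in speed has a price: the incident intensity must be held to a relative accuracy of order $D/\beta$, and by (\ref{Mlim}) the output may carry a large phase modulation. We have not shown that the exponent $1/3$ is optimal, nor settled the borderline cases left out of (i)--(iii). Natural extensions are large-signal switching between peak and valley, and barriers of finite width \cite{Diez2}, for which the matrices $\sN_j$ would be replaced by the linearized transfer matrices of the barriers.

\end{document}
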